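\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dH}{d_{\rm H}}
\newcommand{\Fb}{\overline F}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Assump}[Thm]{Assumption}
\numberwithin{equation}{section}

\begin{document}
\title{A Bai--Yin theorem for sample canonical correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider two independent high-dimensional data matrices with i.i.d.\ entries $\xi_1$ and $\xi_2$ of finite variance. The largest sample canonical correlation is shown to converge almost surely to the edge of Wachter's law if and only if $\EE\min(|\xi_1|,|\xi_2|)^6<\infty$. When the two laws coincide, no assumption on the variance is needed. The same condition characterizes strong convergence of the row spaces of any fixed number of groups. When it fails, large entries of different groups meet in one observation and their effects aggregate. For power tails, the limit of the largest eigenvalue is a supremum over the families of groups that can meet.
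\end{abstract}
\keywords{canonical correlation, Jacobi ensemble, heavy tails, strong convergence, aggregation}
\maketitle

\section{Introduction}
\subsection{Background}
A basic question about a large random matrix is how heavy its entries may be before the extreme eigenvalues leave the support of the limiting spectral law. For Wigner and sample covariance matrices the answer dates from 1988: almost sure convergence of the largest eigenvalue to the edge requires exactly a finite fourth moment \cite{BY,BSY,YBK}. For the smallest singular value of a rectangular matrix, two moments suffice \cite{Tik}. This paper answers the question for the third classical ensemble, the Jacobi ensemble of canonical correlations.

Let $X_1,X_2$ be independent matrices of sizes $p_1\times n$ and $p_2\times n$, with i.i.d.\ entries distributed as $\xi_1$ and $\xi_2$. Rows are variables and columns are observations. Assume $p_a/n\to c_a>0$ and $c_1+c_2<1$. Center every row, and let $P_a$ be the orthogonal projection onto the resulting row space of $X_a$. The sample canonical correlations are the cosines of the principal angles between the two spaces. The largest one,
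\[
\rho_{12}=\|P_1P_2\|,
\]
is the statistic of Roy's test of independence. The empirical law of the squared correlations converges to Wachter's law \cite{Wac}, even under finite variance alone \cite{YP}. The right endpoint of this law is
\begin{equation}\label{eq:edge}
d_{12}=\Big(\sqrt{c_1(1-c_2)}+\sqrt{c_2(1-c_1)}\Big)^2<1 .
\end{equation}
The convergence $\rho_{12}^2\to d_{12}$, with Tracy--Widom fluctuations, was proved by Johnstone \cite{Joh} for Gaussian entries, by Han, Pan and Yang \cite{HPY} when all moments are finite, and by Yang \cite{Yang} when $x^4\PP(|\xi_a|>x)\to0$ for $a=1,2$. To our knowledge, the last is the weakest condition under which the convergence was known for two non-Gaussian groups, and the sharp condition has remained open.

Our approach comes from extreme-value theory. Wang \cite{Wang} studied heavy-tailed rewards that are collected on independent sparse random sets and added up where the sets overlap. He showed that the rescaled maximal total reward converges to a variable of the form
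\begin{equation}\label{eq:wang}
\sup\Big\{\sum_{j\in J}\Gamma_j^{-1/\alpha}\ :\ \bigcap_{j\in J}\mathcal R_j\neq\emptyset\Big\},
\end{equation}
where the $\Gamma_j$ are Poisson arrival times and the $\mathcal R_j$ are random closed sets. The extremes are thus decided by which families of sets intersect. His proof divides the rewards into top, middle and bottom parts. The middle part is controlled by counting intersections, and the bottom part by concentration.

\subsection{Overview of main results}
The same structure appears in canonical correlations. Attach to each group the set of observations in which it has an entry of order $\sqrt n$ or larger. Such an entry turns its row towards a coordinate axis. This alone is harmless, since the other group prefers no direction. If the two sets intersect, however, two rows turn towards the same axis. The expected number of intersections is of order $n^3\PP(|\xi_1|\wedge|\xi_2|>\sqrt n)$. We make this picture rigorous for any fixed number $k$ of groups, and obtain two kinds of results.

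\begin{enumerate}[(a)]
\item We find the sharp condition (Theorem \ref{thm:1}). If the variances are finite, or if the two laws are equal and otherwise arbitrary, then
\begin{align*}
\rho_{12}^2\to d_{12}\ \text{almost surely}&\iff \EE(|\xi_1|\wedge|\xi_2|)^6<\infty,\\
\rho_{12}^2\to d_{12}\ \text{in probability}&\iff x^6\PP(|\xi_1|\wedge|\xi_2|>x)\to0 .
\end{align*}
For equal laws the second condition reads $x^3\PP(|\xi_1|>x)\to0$. The same conditions, imposed on all pairs, characterize the convergence of the norm of every polynomial in $P_1,\dots,P_k$ to its value at free projections.
\item We describe what happens when the condition fails. The norm of $P_1+\dots+P_k$ is located by an aggregated maximum of the large entries (Theorem \ref{thm:2}). For tail indices $\alpha_a>2$, its limit is a supremum as in \eqref{eq:wang}, taken over the families $J$ of groups with $\sum_{a\in J}(\alpha_a/2-1)\le1$ (Theorem \ref{thm:3}). For two groups the transition is on the line $\alpha_1+\alpha_2=6$.
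\end{enumerate}

\subsection{Comments}
\begin{Rem}
The closest earlier work concerns the Pearson correlation matrix, in which each variable is normalized separately. Li, Lin, Liu, Xie and Zhao \cite{LLLXZ} showed that its outliers come from collisions of large entries in a common column, and found a staircase of transitions; see also \cite{LPZZ}. The collision mechanism in that model is their discovery. Here whole groups of proportional size are whitened, and the groups may have different laws, so those results do not apply. Strong convergence for polynomials in Wigner matrices was proved in \cite{And} under a fourth moment. For row spaces, (a) shows that three moments are enough.
\end{Rem}

\begin{Rem}
From \cite{Wang} we take the scheme of the proof rather than a theorem. For the bottom part, scalar concentration is replaced by the universality principle of Brailovskaya and van Handel \cite{BvH}. It matters that their bound does not depend on the mean of the matrix, because our large entries are unbounded. Freezing the large entries is a familiar device, see for instance \cite{BLX}. The treatment of outliers through a compressed resolvent follows \cite{BGN}. That Gaussian canonical correlations feel a signal only through an angle is exploited in \cite{BG}.
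\end{Rem}

\begin{Rem}
All results are of first order. We do not prove Tracy--Widom fluctuations under the new condition. Two different laws, one of them of infinite variance, are treated only in the cases of Section \ref{sec:arb}.
\end{Rem}

Section \ref{sec:free} recalls the tools and constructs the function that locates outliers. The limit theorems are stated and proved in Section \ref{sec:main}, and Section \ref{sec:ex} works out examples.

\section{Free projections and outliers}\label{sec:free}
\subsection{Background}
We write $s_1\ge s_2\ge\cdots$ for singular values, $\spec$ for the spectrum, $\dH$ for the Hausdorff distance, and $[k]=\{1,\dots,k\}$. A sequence of events holds \emph{with high probability} (w.h.p.) if the probabilities of the complements are summable in $n$. For random matrices or numbers, $Z_n=o(1)$ means that $\|Z_n\|\le\epsilon$ w.h.p.\ for each $\epsilon>0$. This implies almost sure convergence under any coupling. If such a statement holds along every deterministic sequence of admissible parameters, then it holds uniformly in them: choose a nearly worst parameter for each $n$. We use this when conditioning.

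Let $P(Y)$ be the projection onto the row space of $Y$. If two $p\times n$ matrices have rank $p$, then
\begin{equation}\label{eq:wedin}
\|P(Y)-P(Y')\|=\|(I-P(Y'))P(Y)\|\le\|Y-Y'\|/s_p(Y).
\end{equation}
We use three other standard estimates freely \cite{Ver}.
\begin{itemize}
\item If each row and column of $A$ has at most $m$ non-zero entries, then $\|A\|\le m\max|A_{ij}|$.
\item A sum of independent $[0,1]$-valued variables with total mean $\lambda$ is at least $K\ge\lambda$ with probability at most $(e\lambda/K)^K$.
\item The singular values of a standard Gaussian $p\times n$ matrix, $p\le n$, are within $\sqrt p+t$ of $\sqrt n$ with probability at least $1-2e^{-t^2/2}$.
\end{itemize}

Let $q_1,\dots,q_k$ be free projections of traces $c_1,\dots,c_k\in(0,1)$ in a $C^*$-algebra with a faithful trace $\tau$. Set $h=\sum_aq_a$ and $\lambda_+=\|h\|$. If $c_a+c_b<1$, then $\|q_aq_b\|^2=d_{ab}$, defined as in \eqref{eq:edge} (see \cite{NS} for background). For two non-zero projections one always has $\|P+Q\|=1+\|PQ\|$. A \emph{pencil} is an expression $L(x)=b_0\otimes I+\sum_ab_a\otimes x_a$ with fixed Hermitian matrices $b_0,\dots,b_k$. We need the following three results.

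\smallskip\noindent\emph{Linearization.} For deterministic projections $x^{(n)}=(x_1^{(n)},\dots,x_k^{(n)})$, we have $\|f(x^{(n)})\|\to\|f(q)\|$ for all non-commutative polynomials $f$ if and only if $\dH(\spec L(x^{(n)}),\spec L(q))\to0$ for all pencils $L$. A countable dense set of pencils suffices. This is \cite[Theorem 2.2]{HT}, applied in both directions in the quotient algebra $\prod M_n/\bigoplus M_n$ along each subsequence.

\smallskip\noindent\emph{Uniform projections.} Let $Q=(Q_1,\dots,Q_k)$ be independent, uniformly distributed projections in $\mathbb R^n$ with ranks $(c_a+o(1))n$. For every $f$,
\begin{equation}\label{eq:CM}
\|f(Q)\|=\|f(q)\|+o(1),\qquad n^{-1}\tr f(Q)=\tau(f(q))+o(1).
\end{equation}
This follows from the strong asymptotic freeness of Haar orthogonal and deterministic matrices \cite{CM}. Apply it to diagonal projections whose supports are asymptotically independent subsets of $[n]$. Taking the matrices independent for different $n$ turns almost sure convergence into our $o(1)$, by the second Borel--Cantelli lemma.

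\smallskip\noindent\emph{Universality} \cite[Theorem 2.6]{BvH}. Let $Z=Z_0+\sum_iZ_i$ be $d\times d$ and Hermitian, with $Z_0$ deterministic and the $Z_i$ independent, Hermitian, centered and of norm at most $R$. Let $Z^G$ be Gaussian with the same mean and covariance. Put $\sigma^2=\|\EE(Z-Z_0)^2\|$ and $\sigma_*^2=\sup_{\|v\|=\|v'\|=1}\EE|\langle v,(Z-Z_0)v'\rangle|^2$. For a universal $C$, any coupling and all $t\ge0$,
\begin{equation}\label{eq:BvH}
\PP\Big(\dH(\spec Z,\spec Z^G)>C\big(\sigma_*t^{1/2}+R^{1/3}\sigma^{2/3}t^{2/3}+Rt\big)\Big)\le de^{-t}.
\end{equation}

\subsection{The outlier function}
For $w>0$, let $\omega_a(w)$ be the unique solution in $(1,\infty)$ of
\begin{equation}\label{eq:omega}
\frac{c_a}{\omega-1}+\frac{1-c_a}{\omega}=w,\qquad\text{that is,}\qquad w\,\omega(\omega-1)=\omega-1+c_a .
\end{equation}
It is real analytic and strictly decreasing in $w$. For $z>\lambda_+$ put
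\[
w=w(z)=\tau\big((z-h)^{-1}\big),\qquad\omega_a=\omega_a(w(z)),\qquad\kappa_a=\kappa_a(z)=\frac{\omega_a}{1-c_a}-1 .
\]
Each $\kappa_a$ is positive and continuous, and increases strictly to infinity with $z$.

\begin{Lem}\label{lem:free}
For $z>\lambda_+$ and $a\ne b$, we have $z=\sum_a\omega_a-(k-1)/w$ and
\begin{align*}
\tau\big((z-h)^{-1}(1-q_a)\big)&=\frac{1-c_a}{\omega_a},\\
\tau\big((1-q_a)(z-h)^{-1}(1-q_b)\big)&=\frac{(1-c_a)(1-c_b)}{w\,\omega_a\omega_b}.
\end{align*}
\end{Lem}
\begin{proof}
We use Haagerup's expansion \cite{Haa}. Take $w>0$ small, and set $z=\sum_a\omega_a(w)-(k-1)/w$ and $y_a=w^{-1}(\omega_a(w)-q_a)^{-1}-1$. Then $\tau(y_a)=0$ and $\|y_a\|=O(w)$. Let $W$ be the sum of all words $y_{a_1}\cdots y_{a_m}$, $m\ge0$, with consecutive indices distinct, and let $W_a$ be the sum of those starting with $y_a$. From $W_a=y_a(W-W_a)$ and $W=1+\sum_aW_a$ we get
\[
W^{-1}=\sum_a(1+y_a)^{-1}-(k-1)=w(z-h).
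\]
By freeness $\tau(W)=1$, so $w=w(z)$.

Centered alternating words with different index sequences are orthogonal. Hence $\tau(W(1-q_a))=\tau((1+y_a)(1-q_a))=(1-c_a)/(w\omega_a)$, and
\begin{align*}
\tau\big(W(1-q_b)(1-q_a)\big)&=\tau\big((1+y_a)(1+y_b)(1-q_b)(1-q_a)\big)\\
&=\frac{1-c_a}{w\omega_a}\cdot\frac{1-c_b}{w\omega_b}.
\end{align*}
This proves the identities for large $z$. They extend to $(\lambda_+,\infty)$ by analyticity.
\end{proof}

The \emph{reward} of an entry of squared size $x\in[0,\infty]$ in group $a$ is
\begin{equation}\label{eq:phi}
\varphi_a(z,x)=\frac{x}{\kappa_a+(1+\kappa_a)x}=\frac1{1+\kappa_a}\Big(1-\frac1{1+(1+1/\kappa_a)x}\Big).
\end{equation}
The second form shows that it is operator monotone in $x$. For positive semidefinite matrices $B_1,\dots,B_k$ of equal size, define
\[
\Lambda(B_1,\dots,B_k)=\inf\Big\{z>\lambda_+:\ \Big\|\sum_a\varphi_a(z,B_a)\Big\|<1\Big\}.
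\]
We use the same definition for scalars in $[0,\infty]$.

\begin{Lem}\label{lem:Lambda}
The function $\Lambda$ is bounded, uniformly in the size of the matrices. For $\lambda_+<z<z'$ there is $\eta>0$ such that
\begin{equation}\label{eq:strict}
\varphi_a(z',x)\le(1-\eta)\varphi_a(z,x)\quad\text{for all $a$ and $x$.}
\end{equation}
On $[0,\infty]^k$, $\Lambda$ is continuous and non-decreasing, and it equals $\lambda_+$ when at most one coordinate is non-zero.
\end{Lem}
\begin{proof}
We have $\varphi_a\le1/(1+\kappa_a(z))$, which is less than $1$ and tends to $0$ as $z\to\infty$. This gives the first and last claims. The ratio $\varphi_a(z',x)/\varphi_a(z,x)$ is at most $(1+\kappa_a(z))/(1+\kappa_a(z'))$, which gives \eqref{eq:strict}. Thus $\sum_a\varphi_a(z,x_a)$ is less than $1$ for $z>\Lambda(x)$ and greater than $1$ for $\lambda_+<z<\Lambda(x)$. The sum is continuous and non-decreasing in $x$, so $\Lambda$ is too.
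\end{proof}

\section{Limit theorems for the sample subspaces}\label{sec:main}
\begin{Assump}\label{ass}
Fix $k\ge2$. The arrays $\{\xi_{a,ij}\}_{i,j\ge1}$, $a\in[k]$, are independent. The $a$-th array consists of i.i.d.\ copies of a non-constant real variable $\xi_a$. The dimensions $p_a=p_a(n)$ satisfy $p_a/n\to c_a>0$, with $c_a+c_b<1$ for $a\neq b$.
\end{Assump}

Set $X_a=n^{-1/2}(\xi_{a,ij})_{i\le p_a,\,j\le n}$ and $\Fb_a(x)=\PP(|\xi_a|>x)$. Let $\Pi=I-n^{-1}\one\one^T$ be the centering projection. Write $\Pi=OO^T$, where $O$ has $n'=n-1$ orthonormal columns. The objects of study are
\[
P_a=P(X_aO),\qquad\rho_{ab}=\|P_aP_b\|,\qquad H_n=P_1+\dots+P_k .
\]
The non-zero eigenvalues of $H_n$ are those of the sample block correlation matrix of \cite{BHXZ}. Affine changes of $\xi_a$ affect neither $P_a$ nor the conditions of Theorem \ref{thm:1}. So whenever $\xi_a$ has finite variance, we take it to have mean $0$ and variance $1$.

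\begin{Thm}\label{thm:1}
Under Assumption \ref{ass}, suppose that the $\xi_a$ all have finite variance, or that they all have the same law. The following are equivalent.
\begin{enumerate}[(i)]
\item $x^6\,\PP(|\xi_a|\wedge|\xi_b|>x)\to0$ as $x\to\infty$, for all $a\ne b$.
\item $\rho_{ab}^2\to d_{ab}$ in probability, for all $a\ne b$.
\item $\|f(P_1,\dots,P_k)\|\to\|f(q_1,\dots,q_k)\|$ in probability, for every non-commutative polynomial $f$.
\end{enumerate}
The equivalence also holds with almost sure convergence in (ii) and (iii), and with (i) replaced by
\begin{equation}\label{eq:six}
\EE(|\xi_a|\wedge|\xi_b|)^6<\infty\quad\text{for all }a\ne b .
\end{equation}
If the expectation is infinite for a pair $a\neq b$, then $\limsup_n\rho_{ab}=1$ almost surely.
\end{Thm}

For the next result, let $u_n=\sqrt n/(\log n)^3$. Let $T_a$ be obtained from $X_a$ by replacing with zero every entry for which $|\xi_{a,ij}|\le u_n$.

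\begin{Thm}\label{thm:2}
Under Assumption \ref{ass}, if all variances are finite, then almost surely
\[
\|H_n\|-\Lambda\big(\Pi T_1^TT_1\Pi,\dots,\Pi T_k^TT_k\Pi\big)\to0 .
\]
\end{Thm}

Now suppose that
\begin{equation}\label{eq:power}
\Fb_a(x)\sim A_ax^{-\alpha_a},\qquad A_a>0,\quad\alpha_a>2,\quad a\in[k].
\end{equation}
Put $\theta_a=\alpha_a/2-1$ and $\theta(J)=\sum_{a\in J}\theta_a$. For each $J$ with $\theta(J)=1$, let $\mathcal P_J$ be a Poisson process on $(0,\infty)^J$ whose mean measure gives mass $\prod_{a\in J}c_aA_ax_a^{-\alpha_a/2}$ to $\prod_{a\in J}(x_a,\infty)$. These processes are independent, and their points are extended by zero outside $J$. Let $\infty_J$ be the vector equal to $\infty$ on $J$ and to $0$ elsewhere, with $J=\emptyset$ allowed.

\begin{Thm}\label{thm:3}
Under Assumption \ref{ass} and \eqref{eq:power}, $\|H_n\|$ converges in distribution to
\[
\max\Big\{\max_{J:\,\theta(J)<1}\Lambda(\infty_J),\ \max_{J:\,\theta(J)=1}\ \sup_{x\in\mathcal P_J}\Lambda(x)\Big\}.
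\]
\end{Thm}

\begin{Rem}
The link with \eqref{eq:wang} is as follows. Let $R_a$ be the set of non-zero columns of $T_a$. If no row contains two large entries, then $T_a^TT_a$ is diagonal, with entries $x_{a,j}$ say. Apart from the centering, the norm in the definition of $\Lambda$ is then the aggregated maximum
\[
\max_{j\le n}\sum_a\varphi_a(z,x_{a,j})\one_{\{j\in R_a\}}.
\]
A single reward is always less than $1$, so an outlier needs an intersection. Under \eqref{eq:power}, the set $R_a$ has density $n^{-\theta_a}$ up to logarithmic factors.
\end{Rem}

\subsection{Proof of Theorem \ref{thm:2} and of sufficiency in Theorem \ref{thm:1}}
For a common law, (i) and \eqref{eq:six} each imply $x^3\Fb_1(x)\to0$. So throughout this subsection all variances are finite. We call an entry \emph{bottom} if it is discarded from $T_a$, \emph{top} if it exceeds a small fixed constant in modulus, and \emph{middle} otherwise. Proposition \ref{prop:top} computes the effect of $T_a$ on a Gaussian background. Lemma \ref{lem:middle} shows that under (i) the top and middle entries of different groups do not interact. Lemma \ref{lem:bottom} shows that the bottom part acts as a Gaussian background.

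\begin{Lem}\label{lem:T}
There is a deterministic sequence $\delta_n\to0$ such that w.h.p., for each $a$:
\begin{enumerate}[(a)]
\item every row and column of $T_a$ has at most $(\log n)^7$ non-zero entries;
\item at most $\delta_nn$ entries of $T_a$ exceed $1$ in modulus;
\item $s_{r+1}(T_a)\le\delta_n^{1/4}$, where $r=\lceil2\delta_n^{1/2}n\rceil$.
\end{enumerate}
\end{Lem}
\begin{proof}
The counts in (a) are binomial with mean at most $n/u_n^2=(\log n)^6$. Next, take $\delta_n=n^{-1/2}\vee8\max_a\EE(\xi_a^2;|\xi_a|>u_n)$. The sum $\sum_{ij}(T_{a,ij}^2\wedge1)$ has mean at most $\delta_nn/8$, so it is at most $\delta_nn$ w.h.p. This gives (b). It also shows that $T_a$ is the sum of a matrix of rank at most $\delta_nn$ and a matrix of squared Hilbert--Schmidt norm at most $\delta_nn$. The latter has at most $\delta_n^{1/2}n$ singular values above $\delta_n^{1/4}$, and (c) follows.
\end{proof}

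We first treat the large entries. Let $G_1,\dots,G_k$ be independent $p_a\times n'$ matrices with i.i.d.\ $N(0,1/n)$ entries, and let $s_*=(1-\max_a\sqrt{c_a})/2$.

\begin{Prop}\label{prop:top}
Let $\bar T_a$ be deterministic $p_a\times n'$ matrices with $s_{r+1}(\bar T_a)\to0$ for some $1\le r=o(n)$. Set
\begin{gather*}
Y_a=\bar T_a+G_a,\qquad\hat P_a=P(Y_a),\\
\bar D_a=(I+\bar T_a\bar T_a^T)^{-1/2}\bar T_a,\qquad\mu=\max_{a\ne b}\|\bar D_a\bar D_b^T\|.
\end{gather*}
Then:
\begin{enumerate}[(a)]
\item $s_{p_a}(Y_a)\ge s_*$ w.h.p.;
\item $\dH(\spec L(\hat P),\spec L(q))\le C_L\,\mu+o(1)$ for each pencil $L$, with $C_L$ a constant;
\item $\|\sum_a\hat P_a\|=\Lambda(\bar T_1^T\bar T_1,\dots,\bar T_k^T\bar T_k)+o(1)$.
\end{enumerate}
\end{Prop}
\begin{proof}
Truncate $\bar T_a$ to its $r$ largest singular values, which changes it by $o(1)$. On a subspace of dimension $n'-r$ in the kernel of the truncated matrix, the sum of that matrix and $G_a$ acts as $G_a$. So its smallest singular value is at least $1-\sqrt{c_a}-o(1)$, which proves (a).

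The truncation changes $\hat P_a$ by $o(1)$, by \eqref{eq:wedin}. It also changes $\bar D_a$ and $\varphi_a(z,\bar T_a^T\bar T_a)$ by $o(1)$. We therefore work with the truncated matrices. After a rotation on the left, only the first $r$ rows of $\bar T_a$ are non-zero; call this block $t_a$. Split $G_a$ accordingly into its first $r$ rows $g_a$ and the rest $G_a'$. Put
\[
C_a=(I+t_at_a^T)^{-1/2},\qquad d_a=C_at_a,\qquad S_a=d_a+C_ag_a .
\]
The row space of $Y_a$ is spanned by the rows of $S_a$ and $G'_a$.

Let $S$ be the $kr\times n'$ stack of the $S_a$. Since $r=o(n)$, we have $g_ag_b^T=\delta_{ab}I+o(1)$. Also $g_ad_b^T=o(1)$, because $d_b$ is a contraction of rank at most $r$. As $d_ad_a^T+C_a^2=I$, this gives
\begin{equation}\label{eq:gram}
SS^T=\Omega+o(1),\qquad\Omega_{aa}=I,\quad\Omega_{ab}=d_ad_b^T\ \ (a\ne b).
\end{equation}
Write $S=(SS^T)^{1/2}U$, where $U$ has orthonormal rows. Let $Z$ be an independent $kr\times n'$ matrix with i.i.d.\ $N(0,1/n)$ entries and blocks $Z_a$. Write $Z=(ZZ^T)^{1/2}U'$ in the same way, so that $Z=U'+o(1)$.

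\emph{Proof of (b).} Choose an orthogonal matrix $\Theta$, measurable in $(S,Z)$, with $U\Theta=U'$. Since $\|S-U\|\le\|SS^T-I\|$, \eqref{eq:gram} gives $\|S\Theta-Z\|\le k\mu+o(1)$. The family $(G_a'\Theta)_a$ has the law of $(G'_a)_a$ and is independent of $(S,Z)$. Hence stacking $Z_a$ on $G'_a\Theta$ produces $k$ independent Gaussian matrices. Their row spaces are independent and uniform. By \eqref{eq:wedin}, the projections onto them are within $k\mu/s_*+o(1)$ of $\Theta^T\hat P_a\Theta$. Now apply \eqref{eq:CM} and linearization.

\emph{Proof of (c).} Let $M$ be a random $n'\times n'$ matrix of bounded norm, independent of $S$, whose law is invariant under orthogonal conjugation. We claim that
\begin{equation}\label{eq:iso}
SMS^T=(n^{-1}\tr M)\,\Omega+o(1).
\end{equation}
By invariance, $(UMU^T,\tr M)$ has the law of $(U'MU'^T,\tr M)$, with $Z$ independent of $M$. For fixed unit vectors $v,v'$, the Hanson--Wright inequality \cite{Ver} shows that $v^TZMZ^Tv'$ is within $\epsilon$ of $\langle v,v'\rangle n^{-1}\tr M$, outside an event of probability $2e^{-c(\epsilon)n}$. A union bound over two $1/4$-nets of size $9^{kr}=e^{o(n)}$ gives $UMU^T=(n^{-1}\tr M)I+o(1)$. With \eqref{eq:gram}, this proves \eqref{eq:iso}.

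Let $Q_a=P(G_a')$ and $H'=\sum_aQ_a$. The $Q_a$ are uniform, mutually independent and independent of $S$. By \eqref{eq:CM}, $\|H'\|=\lambda_++o(1)$. Set $N_a=(1-c_a)^{-1/2}(I-Q_a)S_a^T$ and $N=(N_1,\dots,N_k)$. By \eqref{eq:iso}, $N_a^TN_a=I+o(1)$. Since $\hat P_a-Q_a$ is the projection onto the range of $N_a$, we get
\[
\sum_a\hat P_a=H'+NN^T+o(1).
\]
In particular $\|\sum_a\hat P_a\|\ge\lambda_+-o(1)$.

Fix $z>\lambda_+$. W.h.p.\ $\|H'\|\le(z+\lambda_+)/2$, and then
\begin{equation}\label{eq:crit}
\|H'+NN^T\|<z\iff I-N^T(z-H')^{-1}N\succ0 .
\end{equation}
Apply \eqref{eq:iso} to $M=(I-Q_a)(z-H')^{-1}(I-Q_b)$, set equal to zero when that bound on $\|H'\|$ fails. By \eqref{eq:CM} and polynomial approximation, $n^{-1}\tr M$ converges to the value given in Lemma \ref{lem:free}. Put $\beta_a=(1-c_a)/(w\omega_a^2)$. Up to $o(1)$, the matrix $N^T(z-H')^{-1}N$ then has diagonal blocks $I/\omega_a$ and off-diagonal blocks $\sqrt{\beta_a\beta_b}\,d_ad_b^T$. By \eqref{eq:omega}, $1-1/\omega_a=\beta_a\kappa_a$. Therefore
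\[
I-N^T(z-H')^{-1}N=\Delta-EE^T+o(1),\qquad\Delta=\bigoplus_a\beta_a(\kappa_aI+d_ad_a^T),
\]
where $E$ is the stack of the matrices $\sqrt{\beta_a}\,d_a$. Moreover
\[
E^T\Delta^{-1}E=\sum_ad_a^T(\kappa_aI+d_ad_a^T)^{-1}d_a=\sum_a\varphi_a(z,t_a^Tt_a)=:\Psi(z).
\]
We have $\Delta\succeq\gamma I$, with $\gamma=\min_a\beta_a\kappa_a>0$. So the least eigenvalue of $\Delta-EE^T$ is at least $\gamma\eta$ if $\|\Psi(z)\|\le1-\eta$, and at most $-\gamma\eta$ if $\|\Psi(z)\|\ge1+\eta$. By \eqref{eq:crit}, $\|\sum_a\hat P_a\|\le z+o(1)$ in the first case and $\|\sum_a\hat P_a\|\ge z-o(1)$ in the second.

Finally, fix $\delta>0$ and a finite grid $z_i=\lambda_++i\delta$, $i\ge1$, that extends beyond $\sup\Lambda+3\delta$. Let $\Lambda_n$ be the value of $\Lambda$ in (c). By \eqref{eq:strict} there is $\eta>0$ such that, for large $n$, the first case holds at every grid point $z_i\ge\Lambda_n+2\delta$ and the second at every grid point $z_i\le\Lambda_n-2\delta$. Thus $\|\sum_a\hat P_a\|$ is within $3\delta+o(1)$ of $\Lambda_n$.
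\end{proof}

We now turn to the interaction of the top and middle entries. Put
\[
C_a=(I+T_a\Pi T_a^T)^{-1/2},\qquad D_a=C_aT_a\Pi,\qquad\mu_n=\max_{a\ne b}\|D_aD_b^T\|.
\]
This is the quantity $\mu$ of Proposition \ref{prop:top} for $\bar T_a=T_aO$.

\begin{Lem}\label{lem:middle}
Under (i) of Theorem \ref{thm:1}, $\mu_n\to0$ in probability. Under \eqref{eq:six}, $\mu_n\to0$ almost surely.
\end{Lem}
\begin{proof}
It suffices to consider groups $1$ and $2$. Let $\chi(x)=x^6\Fb_1(x)\Fb_2(x)$. In both cases $\chi(x)\to0$, and under \eqref{eq:six} also $\sum_i\chi(2^i)<\infty$. Fix an integer $\ell\ge4$.

\emph{Step 1: a top entry does not meet a heavy column.} For large $m$, put $x_l=2^{m-l}$ and $u=u_{4^{m-1}}$. Let $l_1\le m$ be the least $l$ with $x_l\le u$. Let $\mathcal E_m$ be the event that, for $(a,b)=(1,2)$ or $(2,1)$, some $j\le4^m$ satisfies
\begin{equation}\label{eq:bad}
\max_{i\le4^m}|\xi_{b,ij}|>x_\ell\qquad\text{and}\qquad\sum_{i\le4^m}\xi_{a,ij}^2\one_{\{|\xi_{a,ij}|>u\}}>5\cdot2^{-\ell}4^m .
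\end{equation}
Fix $a$ and $j$. Let $n_l$ be the number of $i\le4^m$ with $|\xi_{a,ij}|>x_l$, and let $\lambda_l=4^m\Fb_a(x_l)$ be its mean. Suppose that $n_\ell=0$ and that $n_l<8\lambda_l+2^l$ for $\ell<l\le l_1$. Then the sum in \eqref{eq:bad} is at most
\[
\sum_{l=\ell+1}^{l_1}x_{l-1}^2n_l\le4^m\Big(32\sum_{l\le l_1}x_l^2\Fb_a(x_l)+4\cdot2^{-\ell}\Big).
\]
The inner sum is at most $\frac43\EE(\xi_a^2;|\xi_a|>u/2)$, which tends to $0$. So for large $m$ the second inequality in \eqref{eq:bad} fails.

Now $\PP(n_\ell>0)\le\lambda_\ell$. With $K=8\lambda_l+2^l$,
\[
\PP(n_l\ge K)\le(e\lambda_l/K)^K\le2e\lambda_l\,2^{-2^l}.
\]
The two groups are independent, and $\Fb_b(x_\ell)\le\Fb_b(x_l)$ for $l\ge\ell$. A union bound over $j$ gives
\[
\PP(\mathcal E_m)\le C_\ell\sum_{l=\ell}^{l_1}2^{-2^l}\,64^{l}\,\chi(2^{m-l}).
\]
This tends to $0$ under (i), and it is summable in $m$ under \eqref{eq:six}.

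\emph{Step 2: sparsity.} Let $4^{m-1}<n\le4^m$. By symmetry, assume that $\Fb_2(u_n)\le\Fb_1(u_n)$ for this $n$. Since $\chi$ is bounded, both $n^{3/2}\Fb_2(u_n)$ and $n^3\Fb_1(u_n)\Fb_2(u_n)$ are at most a power of $\log n$. Binomial bounds show that w.h.p.:
\begin{itemize}
\item each row and column of $T_2$ has at most $8$ non-zero entries;
\item $T_2$ has at most $n^{2/3}$ non-zero columns;
\item each row of $T_1$ has at most $8$ non-zero entries in those columns.
\end{itemize}
Assume these properties and those of Lemma \ref{lem:T}, and assume that $\mathcal E_m$ fails. Let $B$ be the set of columns in which $T_2$ has an entry of modulus above $x_\ell/\sqrt n$. Write $I_B$ for the corresponding coordinate projection. Then
\[
\|T_2I_{B^c}\|\le2^{4-\ell},\qquad\|T_1I_B\|^2\le8\max_{j\in B}\|T_1e_j\|^2\le160\cdot2^{-\ell},
\]
where the second bound uses the Cauchy--Schwarz inequality in each row.

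\emph{Step 3: centering.} Put $F=C_2T_2I_B$, so that $\|D_2-F\Pi\|\le2^{4-\ell}\le1$. For $y$ supported on $B$ we have $\|\Pi y\|^2\ge(1-|B|/n)\|y\|^2$. Hence $\|F\|\le3$ for large $n$. As $D_1\Pi=D_1$ and $\|D_1\|\le1$,
\[
\|D_1D_2^T\|\le3\|D_1I_B\|+2^{4-\ell}.
\]
Let $A$ be the set of columns of $T_1$ with no entry of modulus above $1$. By Lemma \ref{lem:T}, $|A|\ge n/2$ and $\|T_1I_A\|\le(\log n)^7$. For a unit vector $x$ supported on $B$, set $y=x-\langle x,\one\rangle\one_A/|A|$. Then $\Pi y=y$ and $\|x-y\|\le\sqrt{|B|/|A|}\le2n^{-1/6}$. Therefore
\[
\|D_1x\|\le\|T_1y\|+\|x-y\|\le\|T_1I_B\|+2n^{-1/6}\big(1+(\log n)^7\big).
\]
So outside $\mathcal E_m$ we have $\|D_1D_2^T\|\le C2^{-\ell/2}+o(1)$, with $C$ absolute. Since $\ell$ is arbitrary, the lemma follows.
\end{proof}

It remains to handle the bottom part. Take the $G_a$ independent of the data.

\begin{Lem}\label{lem:bottom}
Let $\hat P_a=P(T_aO+G_a)$. Let $L(x)=B_n+\sum_ab_a\otimes x_a$, where the $b_a$ are fixed Hermitian matrices and $B_n$ is deterministic and Hermitian with bounded norm. Then $\dH(\spec L(P),\spec L(\hat P))=o(1)$. This holds for $k=1$ as well.
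\end{Lem}
\begin{proof}
Condition on $T_1,\dots,T_k$, assumed to satisfy Lemma \ref{lem:T}. The entries of $X_a-T_a$ are then independent. They vanish on the support of $T_a$. Elsewhere they are bounded by $(\log n)^{-3}$, with mean $m_a/\sqrt n$ and variance $\sigma_a^2/n$, where $m_a\to0$ and $\sigma_a\to1$. The Gaussian matrix with the same mean and covariance as $X_a$ is
\[
X_a^G=T_a+n^{-1/2}\big((m_a+\sigma_ag_{a,ij})\one_{\{T_{a,ij}=0\}}\big)_{ij},
\]
with i.i.d.\ standard normal $g_{a,ij}$. Realize $G_a$ as $n^{-1/2}(g_{a,ij})O$. Dropping the indicator changes $X_a^G$ by $o(1)$, by Lemma \ref{lem:T}(a) and because $\max|g_{a,ij}|\le\log n$ w.h.p. Since $\one^TO=0$, we obtain $X_a^GO=T_aO+G_a+o(1)$. By Proposition \ref{prop:top}(a) and \eqref{eq:wedin}, it suffices to compare $P_a$ with $P_a^G=P(X_a^GO)$.

For a $p\times n'$ matrix $Y$, let
\[
M(Y)=\begin{pmatrix}I&Y^T\\Y&0\end{pmatrix}.
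\]
Its eigenvalues are $1$ and $(1\pm\sqrt{1+4s_i(Y)^2})/2$. So $\|M(Y)^{-1}\|$ is bounded when $s_p(Y)$ is bounded below, however large $\|Y\|$ is. The upper left block of $M(Y)^{-1}$ is $I-P(Y)$.

Consider any deterministic Hermitian matrix plus a bounded number of disjoint diagonal blocks $\pm M(X_aO)$. It has the form required for \eqref{eq:BvH}, with one summand for each entry of the $X_a$. Here $R\le2(\log n)^{-3}$, $\sigma=O(1)$ and $\sigma_*=O(n^{-1/2})$. With $t=4\log n$, its spectrum is w.h.p.\ within $O((\log n)^{-1/3})$ of that of its Gaussian version. Applied to $M(X_aO)$ itself, this shows that $\|M(X_aO)^{-1}\|$ is bounded w.h.p., as $\|M(X_a^GO)^{-1}\|$ is.

Write $b_a=\sum_l\epsilon_{al}v_{al}v_{al}^*$ with signs $\epsilon_{al}$. Let $\iota_a$ be the inclusion of $\mathbb R^{n'}$ as the first coordinates of $\mathbb R^{n'+p_a}$, and let $K$ be the stack of the matrices $v_{al}^*\otimes\iota_a$. For real $z$ set
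\[
\mathcal L(z)=\begin{pmatrix}B_n+\sum_ab_a\otimes I-z&K^*\\K&\mathcal D\end{pmatrix},\qquad\mathcal D=\bigoplus_{a,l}\epsilon_{al}M(X_aO).
\]
The Schur complement of $\mathcal D$ is $L(P)-z$. Both $\|K\|$ and $\|\mathcal D^{-1}\|$ are bounded w.h.p. The block inversion formula therefore gives a constant $C$ such that
\[
C^{-1}\big(1\wedge\operatorname{dist}(z,\spec L(P))\big)\le\operatorname{dist}(0,\spec\mathcal L(z))\le\operatorname{dist}(z,\spec L(P)).
\]
The same holds for the Gaussian version, with $P^G$ in place of $P$. For fixed $z$, the two middle terms differ by $o(1)$, by the previous paragraph. Apply this on a grid of mesh $\delta$ in a fixed interval containing both spectra. For small $\delta$ we get $\dH(\spec L(P),\spec L(P^G))\le(C+1)\delta+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2} and of sufficiency in Theorem \ref{thm:1}]
By Lemma \ref{lem:T}(c), Proposition \ref{prop:top} applies conditionally on the $T_a$, with $\bar T_a=T_aO$. Part (c), together with Lemma \ref{lem:bottom} for $L(x)=\sum_ax_a$, proves Theorem \ref{thm:2}. Part (b) and Lemma \ref{lem:bottom} give, for every pencil,
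\[
\dH(\spec L(P),\spec L(q))\le C_L\mu_n+o(1).
\]
Under \eqref{eq:six}, Lemma \ref{lem:middle} and linearization now give (iii) almost surely. Under (i), they give (iii) almost surely along a further subsequence of any subsequence, and hence in probability. Taking $f=x_ax_b$ gives (ii).
\end{proof}

\subsection{Proof of necessity in Theorem \ref{thm:1}}
No moment is assumed in the next lemma. Put $V_a(y)=\EE(\xi_a^2\wedge y^2)$.

\begin{Lem}\label{lem:hit}
Fix $\epsilon\in(0,1/2)$. Let $n$ be large, and let $y_1,y_2>0$ satisfy $nV_a(y_a)\le\epsilon^2y_a^2/2$ for $a=1,2$. There is an event on which $\rho_{12}\ge1-3\epsilon^2$, which depends only on the rows $i\in(2p_a/3,p_a]$ of the two groups, and which has probability at least $\nu/(3+\nu)$. Here $\nu=c\,n^3\Fb_1(y_1)\Fb_2(y_2)$, and $c>0$ depends only on $c_1,c_2$.
\end{Lem}
\begin{proof}
Say that row $i$ of group $a$ \emph{points to} $j\le n$ if
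\[
|\xi_{a,ij}|>y_a\qquad\text{and}\qquad\sum_{j'\le n,\,j'\ne j}\xi_{a,ij'}^2<\epsilon^2y_a^2.
\]
Markov's inequality for the truncated squares shows that this has probability at least $\Fb_a(y_a)/2$. A row points to at most one column, and that column is uniform by symmetry.

Let $m_a\le n$ be the expected number of rows in $(2p_a/3,p_a]$ that point somewhere. Let $Z$ count the pairs of such rows, one from each group, that point to the same column. Then $\EE Z=m_1m_2/n\ge\nu$, and
\[
\EE Z^2\le\EE Z+(\EE Z)^2+\frac{m_1m_2(m_1+m_2)}{n^2}\le3\EE Z+(\EE Z)^2 .
\]
So $\PP(Z>0)\ge\nu/(3+\nu)$. If $Z>0$, each row space contains a vector within $\epsilon+n^{-1/2}$ of the same $e_j$. Hence $\rho_{12}\ge1-2(\epsilon+n^{-1/2})^2$.
\end{proof}

Take $\epsilon$ so small that $(1-3\epsilon^2)^2>d_{12}$. Suppose first that the variances are finite, so that $V_a\le1$. Let $\chi$ be as in the proof of Lemma \ref{lem:middle}.

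If $\chi(y)\ge c'>0$ along some sequence $y\to\infty$, apply Lemma \ref{lem:hit} with $y_1=y_2=y$ and $n=\lfloor\epsilon^2y^2/2\rfloor$. Then $\nu$ is bounded below, so (ii) fails.

If $\EE(|\xi_1|\wedge|\xi_2|)^6=\infty$, take $n=4^m$ and $y_1=y_2=2^{m+1}/\epsilon$. Then $\sum_m\chi(2^{m+1}/\epsilon)=\infty$, so the probabilities of the events have infinite sum. For large $m$ the events involve disjoint rows, so they are independent and occur infinitely often. Letting $\epsilon\downarrow0$ gives $\limsup_n\rho_{12}=1$ almost surely.

Finally, suppose that the laws are equal and have infinite variance. Then (i) and \eqref{eq:six} both fail. Dropping the index $a$, we claim that
\begin{equation}\label{eq:inf}
\Fb(y)>\big(V(y)/y^2\big)^{3/2}\quad\text{for arbitrarily large }y .
\end{equation}
Otherwise $V'(y)=2y\Fb(y)\le2V(y)^{3/2}y^{-2}$ for almost every large $y$, that is, $(V^{-1/2})'\ge-y^{-2}$. Integrating gives $V(\infty)^{-1/2}\ge V(y)^{-1/2}-1/y$. The right-hand side is positive for large $y$, because $V(y)/y^2\to0$. This contradicts $V(\infty)=\infty$.

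For $y$ as in \eqref{eq:inf}, take $n=\lfloor\epsilon^2y^2/(2V(y))\rfloor\to\infty$. Then $\nu$ is again bounded below, so (ii) fails. Along a sparse subsequence the events are independent, and $\limsup_n\rho_{12}=1$ almost surely as before. Theorem \ref{thm:1} is proved.\qed

\subsection{Proof of Theorem \ref{thm:3}}
Under \eqref{eq:power}, $n\Fb_a(u_n)\le n^{-\theta_a}(\log n)^{C}$ for large $n$.

We first remove the centering. Let $B$ be the set of columns in which some $T_a$ is non-zero. Then $|B|/n\to0$ in probability. We have $T_a\Pi=T_aK$, where $K=I-I_B(I-\Pi)$ satisfies $\|K-I\|\le\sqrt{|B|/n}$. For any positive semidefinite $A$,
\[
(I+K^TAK)^{-1}=K^{-1}\big((KK^T)^{-1}+A\big)^{-1}(K^T)^{-1}=(I+A)^{-1}+O(\|K-I\|),
\]
uniformly in $A$. By \eqref{eq:phi}, dropping $\Pi$ changes $\sum_a\varphi_a(z,\Pi T_a^TT_a\Pi)$ by a matrix whose norm tends to $0$ in probability, for each $z$. By \eqref{eq:strict}, applied on a finite grid, and by Theorem \ref{thm:2}, it suffices to find the limit of
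\[
\Lambda_n^0=\Lambda(T_1^TT_1,\dots,T_k^TT_k).
\]

Form the bipartite graph on the rows $(a,i)$ and the columns $j$, with an edge of color $a$ and weight $\theta_a$ whenever $T_{a,ij}\ne0$. A tree with $e$ edges has $e+1$ vertices. So for fixed $e$, the expected number of subtrees with $e$ edges and total weight $s$ is at most $n^{1-s}(\log n)^{C}$. Any tree of weight above $1$ contains a subtree of weight above $1$ with at most $1+1/\min_a\theta_a$ edges. Hence, with probability tending to one, every subtree has weight at most $1$. We work on this event.

The matrices $T_a^TT_a$ are block diagonal along the connected components, so $\Lambda_n^0$ is the maximum of $\lambda_+$ and the values of $\Lambda$ on the components. Consider a component with color set $J$. Any spanning tree uses every color of $J$, so $\theta(J)\le1$.
\begin{itemize}
\item If $\theta(J)<1$, the value of the component is at most $\Lambda(\infty_J)$.
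\item If $\theta(J)=1$, the spanning tree has exactly one edge of each color. Every row is then a leaf, so the component has a single column $j$. Its value is $\Lambda((x_{a,j})_{a\in J})$, where $x_{a,j}=\max_iT_{a,ij}^2$.
\end{itemize}
Conversely, if $\theta(J)=1$, every column that meets all colors of $J$ lies in a component of the second kind. The columns are i.i.d., the groups are independent, and for fixed $x>0$,
\begin{equation}\label{eq:col}
\PP(x_{a,j}>x)\sim c_aA_ax^{-\alpha_a/2}n^{-\theta_a}.
\end{equation}

Let $0<\theta(J)<1$ and $x>0$. By \eqref{eq:col}, the number of columns with $x_{a,j}>x$ for all $a\in J$ is binomial with mean of order $n^{1-\theta(J)}\to\infty$. The expected number of them in which such an entry shares its row with another non-zero entry is smaller by a factor $n^{-\min\theta_a}(\log n)^C$. So with probability tending to one, some $j$ satisfies $T_a^TT_a\succeq x\,e_je_j^T$ for all $a\in J$. Operator monotonicity gives $\Lambda_n^0\ge\Lambda(x\one_J)$, and this tends to $\Lambda(\infty_J)$ as $x\to\infty$. Writing $\Lambda_<=\max_{\theta(J)<1}\Lambda(\infty_J)$, we conclude that
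\begin{equation}\label{eq:last}
\Lambda_n^0-\max\Big\{\Lambda_<,\ \max_{\theta(J)=1}\max_{j\le n}\Lambda\big((x_{a,j})_{a\in J}\big)\Big\}\to0\quad\text{in probability.}
\end{equation}

Fix $\epsilon>0$. For $\theta(J)=1$, by \eqref{eq:col}, the points $(x_{a,j})_{a\in J}$ in $(\epsilon,\infty)^J$ converge in distribution to the restriction of $\mathcal P_J$. The limits for distinct $J,J'$ are independent, since $\theta(J\cup J')>1$. A point with $x_a\le\epsilon$ has value at most $\Lambda(\infty_{J\setminus\{a\}}+\epsilon e_a)$. As $\epsilon\downarrow0$ this tends to $\Lambda(\infty_{J\setminus\{a\}})\le\Lambda_<$. So discarding such points changes the maximum in \eqref{eq:last}, and also the claimed limit, by at most a deterministic amount that vanishes with $\epsilon$. The theorem follows from the continuity of $\Lambda$.\qed

\section{Examples}\label{sec:ex}
\subsection{Two groups with power tails}
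Let $k=2$. Then $\|H_n\|=1+\rho_{12}$ and $\lambda_+=1+\sqrt{d_{12}}$. Define
\[
\Phi(s)=\frac{(c_1+(1-c_1)s)(c_2+(1-c_2)s)}{s},\qquad s_c=\sqrt{\frac{c_1c_2}{(1-c_1)(1-c_2)}}<1 .
\]
The function $\Phi$ has its minimum $d_{12}$ at $s_c$, and $\Phi(1)=1$. It is the outlier map found by Bao, Hu, Pan and Zhou \cite{BHPZ} for Gaussian groups with a true squared canonical correlation $s$.

By \eqref{eq:omega}, $\omega_a-1/w=c_a(1+1/\kappa_a)$. With $s=\kappa_1\kappa_2$, Lemma \ref{lem:free} gives
\[
z-1+c_1-c_2=\frac{(1-c_1)s+c_2}{\kappa_2},\qquad z-1-c_1+c_2=\frac{(1-c_2)s+c_1}{\kappa_1}.
\]
Multiplying these yields $(z-1)^2=\Phi(s)$. Since $s$ increases with $z$, it runs through $(s_c,\infty)$ as $z$ runs through $(\lambda_+,\infty)$. The inequality $\varphi_1+\varphi_2<1$ is equivalent to $s(x)<\kappa_1\kappa_2$, where $s(x)=x_1x_2/((1+x_1)(1+x_2))$. Hence
\[
(\Lambda(x)-1)^2=\Phi(s(x)\vee s_c).
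\]
One observation with a large entry in both groups thus imitates a true squared correlation $s(x)$.

Under \eqref{eq:power}, Theorem \ref{thm:3} gives $\rho_{12}^2\to d_{12}$ if $\alpha_1+\alpha_2>6$, and $\rho_{12}\to1$ if $\alpha_1+\alpha_2<6$, in probability. If $\alpha_1+\alpha_2=6$, then $\rho_{12}^2$ converges in distribution to a variable $\zeta\in[d_{12},1)$. The substitution $y=1/x_1$ shows that, for $s\in[s_c,1]$,
\[
-\log\PP(\zeta\le\Phi(s))=c_1c_2A_1A_2\int_0^{1/s-1}\frac{\alpha_1}2y^{\alpha_1/2-1}\Big(\frac1{s(1+y)}-1\Big)^{\alpha_2/2}dy.
\]
In particular $\zeta$ has an atom at $d_{12}$.

\subsection{One group with an arbitrary law}\label{sec:arb}
\begin{Prop}
Let $k=2$ in Assumption \ref{ass}. If $x^4\Fb_2(x)\to0$, then $\rho_{12}^2\to d_{12}$ in probability, whatever the law of $\xi_1$.
\end{Prop}
\begin{proof}
A row of $X_1$ lies in a given subspace of dimension $d$ with probability at most $\pi^{n-d}$, where $\pi<1$ bounds the atoms of $\xi_1$. So $P_1$ has rank $p_1$ w.h.p. With probability tending to one, the rows and columns of $T_2$ have at most $8$ non-zero entries. Its largest entry tends to $0$ in probability, since $n^2\Fb_2(\epsilon\sqrt n)\to0$ for each $\epsilon>0$. Hence $\|T_2\|\to0$ in probability.

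Condition on $X_1$, and apply Lemma \ref{lem:bottom} to the second group alone, with $B_n=P_1$. Together with \eqref{eq:wedin}, it gives $\|P_1+P_2\|-\|P_1+P(G_2)\|\to0$ in probability. By rotation invariance, the last norm has the same law as for two independent uniform projections. Now use \eqref{eq:CM}.
\end{proof}

This extends the phase diagram to tails $\Fb_a(x)\sim A_ax^{-\alpha_a}$ with any $\alpha_1,\alpha_2>0$. Put $\theta_a=(\alpha_a/2-1)_+$. If $\theta_1+\theta_2>1$, then $\rho_{12}^2\to d_{12}$ in probability, by the proposition or by Theorem \ref{thm:1}. If $\theta_1+\theta_2<1$, then Lemma \ref{lem:hit} applies with $y_a=n^{1/(\alpha_a\wedge2)}\log n$ and $\nu\to\infty$, so $\rho_{12}\to1$ in probability. The only case not covered is the boundary where one index equals $4$ and the other is at most $2$.

\subsection{Groups of equal size and equal law}
Let $c_a=c<1/2$ and $\alpha_a=\alpha>2$ for all $a$. Then $h$ has the free binomial law, with right endpoint $\lambda_+=(\sqrt{1-c}+\sqrt{(k-1)c})^2$. All the $\kappa_a$ have a common value $\kappa$, and Lemma \ref{lem:free} becomes
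\[
z=(1+\kappa)\Big(1-c+\frac{(k-1)c}{\kappa}\Big),\qquad\kappa>\kappa_*=\sqrt{\frac{(k-1)c}{1-c}} .
\]
For $|J|=m$, the rewards at $\infty_J$ add up to $m/(1+\kappa)$.

Suppose that $2/(\alpha-2)\notin\{2,\dots,k\}$, and let $m$ be the largest integer in $[0,k]$ with $m(\alpha-2)<2$. By Theorem \ref{thm:3}, in probability,
\[
\|H_n\|\to\begin{cases}m+\dfrac{c\,m(k-m)}{m-1}&\text{if }m>1+\kappa_*,\\[2mm]\lambda_+&\text{otherwise.}\end{cases}
\]
This is the counterpart, for block correlations, of the staircase in \cite{LLLXZ}. It reaches the largest possible value $k$ when $\alpha<2+2/k$, that is, when the sets of all $k$ groups intersect.

\begin{thebibliography}{99}
\bibitem{And} G. W. Anderson, Convergence of the largest singular value of a polynomial in independent Wigner matrices, \emph{Ann. Probab.} 41 (2013).
\bibitem{BSY} Z. D. Bai, J. W. Silverstein and Y. Q. Yin, A note on the largest eigenvalue of a large dimensional sample covariance matrix, \emph{J. Multivariate Anal.} 26 (1988).
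\bibitem{BY} Z. D. Bai and Y. Q. Yin, Necessary and sufficient conditions for almost sure convergence of the largest eigenvalue of a Wigner matrix, \emph{Ann. Probab.} 16 (1988).
\bibitem{BHPZ} Z. Bao, J. Hu, G. Pan and W. Zhou, Canonical correlation coefficients of high-dimensional Gaussian vectors: finite rank case, \emph{Ann. Statist.} 47 (2019).
\bibitem{BHXZ} Z. Bao, J. Hu, X. Xu and X. Zhang, Spectral statistics of sample block correlation matrices, \emph{Ann. Statist.} 52 (2024).
\bibitem{BLX} Z. Bao, J. Lee and X. Xu, Phase transition for the smallest eigenvalue of covariance matrices, \emph{Probab. Theory Related Fields} (2024).
\bibitem{BGN} F. Benaych-Georges and R. R. Nadakuditi, The eigenvalues and eigenvectors of finite, low rank perturbations of large random matrices, \emph{Adv. Math.} 227 (2011).
\bibitem{BvH} T. Brailovskaya and R. van Handel, Universality and sharp matrix concentration inequalities, \emph{Geom. Funct. Anal.} 34 (2024); arXiv:2201.05142.
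\bibitem{BG} A. Bykhovskaya and V. Gorin, High-dimensional canonical correlation analysis, preprint (2023).
\bibitem{CM} B. Collins and C. Male, The strong asymptotic freeness of Haar and deterministic matrices, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 47 (2014).
\bibitem{Haa} U. Haagerup, On Voiculescu's $R$- and $S$-transforms for free non-commuting random variables, \emph{Fields Inst. Commun.} 12 (1997).
\bibitem{HT} U. Haagerup and S. Thorbj{\o}rnsen, A new application of random matrices: $\mathrm{Ext}(C^*_{\rm red}(F_2))$ is not a group, \emph{Ann. of Math.} 162 (2005).
\bibitem{HPY} X. Han, G. Pan and Q. Yang, A unified matrix model including both CCA and F matrices in multivariate analysis: the largest eigenvalue and its applications, \emph{Bernoulli} 24 (2018).
\bibitem{Joh} I. M. Johnstone, Multivariate analysis and Jacobi ensembles: largest eigenvalue, Tracy--Widom limits and rates of convergence, \emph{Ann. Statist.} 36 (2008).
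\bibitem{LLLXZ} Y. Li, Z. Lin, Y. Liu, J. Xie and H. Zhao, Staircase phase transitions for the extreme eigenvalues of heavy-tailed sample correlation matrices, arXiv:2610.06731 (2026).
\bibitem{LPZZ} Z. Lin, G. Pan, H. Zhao and W. Zhou, Phase transition for the smallest eigenvalue of high-dimensional sample correlation matrices, arXiv:2609.15731 (2026).
\bibitem{NS} A. Nica and R. Speicher, \emph{Lectures on the Combinatorics of Free Probability}, Cambridge University Press, 2006.
\bibitem{Tik} K. Tikhomirov, The limit of the smallest singular value of random matrices with i.i.d.\ entries, \emph{Adv. Math.} 284 (2015).
\bibitem{Ver} R. Vershynin, \emph{High-Dimensional Probability}, Cambridge University Press, 2018.
\bibitem{Wac} K. W. Wachter, The limiting empirical measure of multiple discriminant ratios, \emph{Ann. Statist.} 8 (1980).
\bibitem{Wang} Y. Wang, Choquet random sup-measures with aggregations, arXiv:2005.13383 (2020).
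\bibitem{Yang} F. Yang, Sample canonical correlation coefficients of high-dimensional random vectors: local law and Tracy--Widom limit, \emph{Random Matrices Theory Appl.} 11 (2022).
\bibitem{YP} Y. Yang and G. Pan, The convergence of the empirical distribution of canonical correlation coefficients, \emph{Electron. J. Probab.} 17 (2012).
\bibitem{YBK} Y. Q. Yin, Z. D. Bai and P. R. Krishnaiah, On the limit of the largest eigenvalue of the large dimensional sample covariance matrix, \emph{Probab. Theory Related Fields} 78 (1988).
\end{thebibliography}
\end{document}
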